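\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Lk}{\mathrm{Lk}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{On the Euler characteristics of the singular strata of generic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which integer vectors occur as the Euler characteristics of the singular strata of a generic map $M^m\to N^n$ in a given homotopy class, for all $m\ge n\ge2$ with $m\ge3$. This extends a formula of Dutertre and Fukui beyond stable maps and completes it to a necessary and sufficient condition. We work out the case of Morin maps.
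\end{abstract}
\maketitle

\section{Introduction}

The Morse equality computes the Euler characteristic of a closed manifold from the critical points of a function. Its analogues for targets of higher dimension have a long history, which we recall first.

Maps into the plane were treated by R.~Thom \cite{Thom} and H.~Levine \cite{Levine}. For Morin maps, T.~Fukuda \cite{Fukuda} and O.~Saeki \cite{Saeki} proved a congruence modulo $2$. J.~R.~Quine \cite{Quine} and I.~Nakai \cite{Nakai} found an integral formula for oriented manifolds of equal dimension. N.~Dutertre and T.~Fukui then dealt with arbitrary stable singularities. Their main theorem \cite[Theorem 5.1]{DF} concerns a stable map $f:M^m\to N^n$, with $m-n$ odd, which is locally trivial at infinity and has finitely many singularity types $\nu$. It states that
\begin{equation}\label{DF}
\sum_\nu c_\nu\,\chi_c(\nu(f))=\chi_f\,\chi_c(N),
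\end{equation}
where $c_\nu$ and $\chi_f$ are the Euler characteristics of the local and global regular fibers. For $m-n$ even they prove \eqref{DF} modulo $2$. In the Morin case, C.~Ruiz \cite{Ruiz} gave another proof and K.~Iwakura \cite{Iwakura} a version with boundary. L.~Feh\'er and \'A.~Matszangosz \cite{FM} expressed the parity of the Euler characteristic of an algebraic singularity locus by Stiefel--Whitney numbers.

These results are all necessary conditions. The closest work we know in the converse direction is due to V.~D.~Sedykh \cite{Sedykh1,Sedykh2}. He found all universal linear relations among the Euler characteristics of the manifolds of multisingularities, for fronts and for equidimensional stable maps of corank one.

In this paper we give necessary and sufficient conditions, for singularities of any corank and in every homotopy class. We fix a contact invariant stratification of the jet space, as fine as we please, and call a map generic if its jet is transverse to it. In the nice dimensions the strata can be taken to be the stable singularity types. In the other dimensions generic maps need not be stable, but they are still dense. The \emph{Euler vector} of a generic map lists the numbers $\chi_c$ of all its strata.

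Theorem \ref{Main1} gives four kinds of relations for this vector: additivity of $\chi_c$, formula \eqref{DF}, relations of Dehn--Sommerville type, and congruences modulo $2$. It shows that every solution is realized in the given homotopy class, once the numbers of points in the zero-dimensional strata exceed an explicit bound. Such a bound is needed, and Theorem \ref{Main2} replaces it by the exact condition. It follows that, modulo the Dehn--Sommerville relations, \eqref{DF} is the only linear formula for $\chi(M)$ in terms of the singular strata, and that there is none when $m$ and $n$ are even (Corollary \ref{Unique}). Theorems \ref{Oriented} and \ref{Open} cover oriented equidimensional maps and non-compact sources.

Sections \ref{Jets} and \ref{Links} establish the relations. On the way we see that, for semi-algebraic maps, \eqref{DF} has a version which needs neither stability nor triviality at infinity (Proposition \ref{Tame}). The realization combines local modifications, constructed in Section \ref{Local}, with Y.~Ando's homotopy principle. Section \ref{Morin} is devoted to Morin maps. We do not treat multisingularities. We also leave aside the classical cases $n=1$ and $m=n=2$, where the Euler vector amounts to counting critical points or cusps.

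\setcounter{tocdepth}{1}
\tableofcontents

\section{Stratifications of the jet space}\label{Jets}

Throughout, $m\ge n\ge2$, $m\ge3$ and $\ell=m-n$. The manifolds $M$ and $N$ are smooth, connected and without boundary, of dimensions $m$ and $n$. Except in Subsection \ref{NonCompact}, $M$ is compact.

Let $J$ be the space of $r$-jets of germs $(\R^m,0)\to(\R^n,0)$, where $r\ge n+2$. The contact group $\cK$ consists of the $r$-jets of pairs $(\Lambda,h)$, where $\Lambda$ is a germ of invertible $n\times n$ matrix and $h$ is a germ of diffeomorphism of $(\R^m,0)$. It acts on $J$ by $g\mapsto\Lambda\cdot(g\circ h^{-1})$.

We write $A_0$ for the orbit of regular jets. Let $Q_\beta(z)$ be a nondegenerate quadratic form of index $\beta$ in $\ell$ variables. For $1\le k\le n+1$, let $A_k^\beta$ be the orbit of
\[
(x,z,u)\mapsto(x^{k+1}+Q_\beta(z),u),\qquad x\in\R,\quad u\in\R^{n-1}.
\]
It has codimension $\ell+k$. The only coincidences are $A_1^\beta=A_1^{\ell+1-\beta}$ and, for $k$ even, $A_k^\beta=A_k^{\ell-\beta}$. We put $A_1^{\ell+1}=A_1^0$. The orbits $A_1^\beta$ are the folds and the $A_2^\beta$ are the cusps.

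For an analytic germ $g$, let $c(g)=\frac12\chi(\Lk(g^{-1}(0),0))$ be half the Euler characteristic of the link of its zero set.

\begin{defn}
A finite semi-algebraic Whitney stratification of $J$ is \textbf{admissible} if the following conditions hold.
\begin{enumerate}
\item[(S1)] Each stratum is $\cK$-invariant, $\cK$ permutes its components transitively, and the rank is constant on it.
\item[(S2)] The orbits $A_0$, $A_1^\beta$, $A_2^\beta$ are strata.
\item[(S3)] If $\ell$ is odd and $S$ is a stratum with $\codim S\le m$, then $c(g)$ takes the same value $c_S$ for all analytic germs $g$ with jet in $S$.
\end{enumerate}
\end{defn}

\begin{lem}\label{Exist}
Let finitely many $\cK$-invariant semi-algebraic sets of jets be given. After increasing $r$, there is an admissible stratification for which each of them is a union of strata.
\end{lem}

\begin{proof}
For large $r$, there is an invariant algebraic set of codimension greater than $m$ outside which the $r$-jet determines the germ up to contact equivalence \cite[Ch.~III]{GWPL}, \cite{Wall}. Outside this set, $c$ is an invariant function of the jet, and it is semi-algebraic by Hardt's triviality theorem. Add to the given family this set, the level sets of $c$ and of the rank, and the orbits in (S2). The canonical Whitney stratification compatible with the family is invariant. Split each stratum into the $\cK$-saturations of its components. An invariant partition cannot cut an orbit, so (S2) holds.
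\end{proof}

From now on we fix an admissible stratification. We also fix an open union of strata $\cU\subset J$ containing the orbits in (S2). The main case is $\cU=J$; another choice will give Morin maps. We set
\[
d(S)=m-\codim S,\qquad \cS=\{S\subset\cU: d(S)\ge0\},\qquad \cT=\{T\subset\cU: d(T)=-1\},
\]
where $S$ and $T$ run over strata. Let $\cU_k$ be the union of the strata in $\cU$ of codimension at most $k$. It is open. The jets which are neither regular, folds nor cusps form a set of codimension $\ell+3$. Since $m\ge3$, it follows that
\begin{equation}\label{SC}
\cU_{m-1}\text{ is connected and simply connected.}
\end{equation}

Consider a bundle with fiber $\cU$ and structure group $\cK$. Each stratum $S$ defines a subbundle. A smooth section $\sigma$ is \textbf{transverse} if it is transverse to all these subbundles, and $S(\sigma)$ denotes the preimage of the one defined by $S$. Over a closed $m$-manifold, $S(\sigma)$ has dimension $d(S)$, and we define the \textbf{Euler vector}
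\[
e(\sigma)=(e_S(\sigma))_{S\in\cS}\in\Z^{\cS},\qquad e_S(\sigma)=\chi_c(S(\sigma)).
\]
The coordinates with $d(S)=0$ count points, and we call them the \emph{point coordinates}.

By a section over $M$ we mean a section of $J^r(M,N)\to M$ with values in the subbundle with fiber $\cU$. A map $f$ is \textbf{generic} if $j^rf$ is a transverse section, and then $S(f)=S(j^rf)$ and $e(f)=e(j^rf)$. Two generic maps are called \textbf{homotopic} if their jets are homotopic as such sections. For $\cU=J$ this is ordinary homotopy, and generic maps are dense. By Thom's isotopy lemma, a small perturbation of a generic map is generic and has the same Euler vector.

\begin{exam}
A stable map with finitely many singularity types is generic, with these types as its strata, if we include their orbits in Lemma \ref{Exist}. In the nice dimensions there are finitely many orbits of codimension at most $m$, and the remaining jets have codimension greater than $m$ \cite{Mather}. So we can take for $\cS$ the set of all stable types. Stable maps are then dense, and ``generic'' may be replaced by ``stable'' in our theorems for closed $M$.
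\end{exam}

\section{Euler characteristics of links}\label{Links}

In this section we prove the relations satisfied by Euler vectors. They all come from the following classical identity (see \cite{Sullivan,MP}, and \cite{CY} for Dehn--Sommerville relations on stratified polyhedra). If $X$ is a finite simplicial complex and $Y$ is a union of open simplices, then
\begin{equation}\label{LinkId}
\int_X\chi_c(Y\cap\Lk(X,x))\,d\chi_c(x)=0 .
\end{equation}
By additivity it suffices to check this for a closed $k$-simplex $Y$. Its interior contributes $(-1)^k-1$ and its boundary contributes $1-(-1)^k$.

\subsection{Link vectors}
For $S\in\cS\cup\cT$, choose a germ $(\R^{m+1},0)\to(J,S)$ transverse to $S$. Its restriction to a small sphere $\Sp^m$ is transverse to all strata. We call its Euler vector the \textbf{link vector} $\delta_S=(\delta_{S,R})_{R\in\cS}$. By (S1) and the local triviality of Whitney stratifications, it depends only on $S$. We have
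\begin{equation}\label{Triang}
\delta_{S,S}=1+(-1)^{d(S)}\quad(S\in\cS),\qquad
\delta_{S,R}=0\quad\text{if }R\ne S\text{ and }d(R)\le d(S).
\end{equation}
The coordinates of $\delta_S$ add up to $\chi(\Sp^m)$.

\begin{prop}\label{Boundary}
Let $\Phi$ be a transverse section over a compact $(m+1)$-manifold $W$, whose restriction to $\partial W$ is also transverse. Then
\[
e(\Phi|_{\partial W})=-\sum_{S\in\cS\cup\cT}\chi_c(S(\Phi)\setminus\partial W)\,\delta_S .
\]
\end{prop}

\begin{proof}
Triangulate $W$ compatibly with $\partial W$ and the strata \cite{Goresky}, and apply \eqref{LinkId} to $Y=R(\Phi)$. The integrand is determined by the local homology of closed unions of strata, so it can be computed with metric links. At an interior point of $S(\Phi)$ it equals $\delta_{S,R}$. At a boundary point of $S(\Phi)$, the link is a stratified cone, with vertex in $S(\Phi)$, over the link in $\partial W$. Since $\chi_c((0,1])=0$, the integrand is $1$ if $S=R$ and $0$ otherwise. So $\partial W$ contributes $e_R(\Phi|_{\partial W})$.
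\end{proof}

Define $\delta:\Z^\cS\to\Z^\cS$ by $\delta(v)=\sum_{S\in\cS}v_S\delta_S$, and put $Z=\{v:\delta(v)=2v\}$. Let $L_j$ be the group generated by the $\delta_S$ with $S\in\cS\cup\cT$ and $d(S)\ge j$. Thus $L_1\subset L_0\subset L:=L_{-1}$.

\begin{cor}\label{Homotopy}
The Euler vector of a transverse section over a closed $m$-manifold lies in $Z$. If $\Phi$ is a transverse homotopy between transverse sections $\sigma_0$ and $\sigma_1$ over $M$, then
\begin{equation}\label{Jump}
e(\sigma_1)-e(\sigma_0)=-\sum_{S\in\cS\cup\cT}\chi_c\bigl(S(\Phi)\cap(M\times[0,1))\bigr)\,\delta_S .
\end{equation}
\end{cor}

\begin{proof}
Proposition \ref{Boundary} for a constant homotopy gives $2e(\sigma_0)=\delta(e(\sigma_0))$. Subtract this from the same proposition for $\Phi$.
\end{proof}

Link vectors are Euler vectors over $\Sp^m$. Hence
\begin{equation}\label{Lattices}
2Z\subset L_0\subset L\subset Z,\qquad \delta\circ\delta=2\delta .
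\end{equation}

\begin{defn}
A subset $A\subset\cS$ is an \textbf{Euler set} if $\sum_{R\in A}\delta_{S,R}$ is even for every $S\in\cS\cup\cT$.
\end{defn}

\begin{lem}\label{Algebra}
\begin{enumerate}
\item If $2v-\delta(v)\ne0$, then its nonzero coordinates of least $d(S)$ have $d(S)$ odd. So $Z$ is defined by the coordinates of the equation $\delta(v)=2v$ with $d(S)$ odd, and its rank is the number of $S\in\cS$ with $d(S)$ even.
\item A vector $u\in Z$ lies in $L$ if and only if $\sum_{S\in A}u_S$ is even for every Euler set $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The vector $u=2v-\delta(v)$ satisfies $\delta(u)=0$. If $u_S\ne0$ with $d(S)$ least, then \eqref{Triang} gives $\delta_{S,S}u_S=0$, so $d(S)$ is odd. The equations with $d(S)$ odd are independent by \eqref{Triang}.

(2) Euler sets correspond to homomorphisms $\Z^\cS\to\Z/2$ vanishing on $L$. By \eqref{Lattices}, $Z/L$ is a vector space over $\Z/2$. So if $u\notin L$, some homomorphism $Z\to\Z/2$ kills $L$ but not $u$. It extends to $\Z^\cS$, because the kernel $Z$ is a direct summand.
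\end{proof}

\subsection{Links in the fibers}
Let $X$ be a closed semi-algebraic set and $f:X\to Y$ a continuous semi-algebraic map. With $\Lk^\infty$ denoting the link at infinity, put
\[
c_f(x)=\tfrac12\chi\bigl(\Lk(f^{-1}(f(x)),x)\bigr),\qquad
\chi_f(y)=-\tfrac12\chi\bigl(\Lk^\infty(f^{-1}(y))\bigr).
\]

\begin{prop}\label{Tame}
We have $\int_Xc_f\,d\chi_c=\int_Y\chi_f\,d\chi_c$.
\end{prop}

\begin{proof}
Both functions are constructible by Hardt's theorem. Identity \eqref{LinkId}, applied to the one-point compactification of $f^{-1}(y)$, gives $\int_{f^{-1}(y)}c_f\,d\chi_c=\chi_f(y)$. Now apply Fubini's theorem for $\chi_c$ \cite{Viro}.
\end{proof}

Suppose that $f$ is stable and $\ell$ is odd. A compact odd-dimensional manifold has half the Euler characteristic of its boundary. Hence $c_f(x)$ is the number $c_\nu$ of \eqref{DF}, and $\chi_f(y)=\chi_c(f^{-1}(y))$ at regular values. Local triviality at infinity makes $\chi_f(y)$ constant, and we recover \eqref{DF}.

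\begin{cor}\label{DFgen}
If $\ell$ is odd, every generic map $f:M\to N$ satisfies $\sum_{S\in\cS}c_Se_S(f)=0$.
\end{cor}

\begin{proof}
Give $M$ and $N$ analytic structures. By approximation we may assume that $f$ is analytic. The sets $S(f)$ are then subanalytic, and $c_f=c_S$ on $S(f)$ by (S3). The fibers are compact analytic sets, so the integral of $c_f$ over each of them is zero by \eqref{LinkId}. Fubini's theorem for proper subanalytic maps concludes the proof.
\end{proof}

\section{Local models and their modifications}\label{Local}

Our aim here is to change the Euler vector of a map by a prescribed multiple of $\delta_S$, up to link vectors of larger strata.

Let $S\in\cS$ be a stratum of rank $n-b$, with $b\ge1$. Put $a=b+\ell$, $k=\codim S$ and $d=d(S)$. For $g:\R^a\to\R^b$ and $x\in\R^a$, let $[g]_x\in J$ be the jet at $0$ of
\[
(X,U)\mapsto(g(x+X)-g(x),U),\qquad U\in\R^{n-b}.
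\]
We use two elementary facts.

(i) Let $f(x,u)=(G(x,u),u)$. Hadamard's lemma gives
\[
G(x+X,u+U)=G(x+X,u)+H(x,u,X,U)\,U
\]
with $H$ a smooth matrix. So the jet of $f$ at $(x,u)$ is obtained from $[G(\cdot,u)]_x$ by the element $\left(\begin{smallmatrix}1&H\\0&1\end{smallmatrix}\right)$ of $\cK$. This element depends smoothly on $(x,u)$, and scaling $H$ deforms it to the identity. Therefore the strata of $f$, and transversality, can be read from the map $(x,u)\mapsto[G(\cdot,u)]_x$. The same holds for families of maps.

(ii) The jets $[g]_0$ form an affine subspace of $J$. It meets every orbit in $S$, by the rank theorem and (i). It is transverse to all orbits. Indeed, the tangent space to the orbit of $[g]_0$ contains the jets with components in the ideal $(U)$, and the jets whose first $b$ components vanish.

\begin{lem}\label{Model}
There is a polynomial map $G(x,w)\in\R^b$, with $x\in\R^a$ and $w\in\R^{k-a}$, such that $(x,w)\mapsto[G(\cdot,w)]_x$ meets $S$ transversally at the origin. If $S$ is not a fold, then $k-a\ge1$.
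\end{lem}

\begin{proof}
Let $q=k+2$, and let $\cP$ be the space of polynomial maps $\R^a\to\R^b$ of degree at most $\max(r,2q)$. By (ii),
\[
I=\{(x,g)\in\R^a\times\cP:[g]_x\in S\}
\]
is a nonempty submanifold of codimension $k$. On $I$ we have $dg(x)=0$.

We claim that the projection $I\to\cP$ is an immersion somewhere. Otherwise, take a small open subset of $I$ on which its rank is constant. The image has codimension at most $k$ in $\cP$, and for each $g$ in the image $dg$ vanishes along a curve. In particular, there are $q$ distinct points at which $dg=0$ and $g$ takes the same value. For fixed points these are $qab+(q-1)b$ independent linear conditions on $g$. So such maps $g$ form a set of codimension at least
\[
qab+(q-1)b-qa\ge q-1>k,
\]
a contradiction.

Near a point $(x_0,g_0)$ where the projection is an immersion, the image of $I$ has codimension $k-a$. Let $w$ parametrize a complementary affine subspace through $g_0$, and translate $x_0$ to $0$. This gives $G$.

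Finally, the jets of rank $n-b$ have codimension $ab$, so $k\ge ab$. If $k=a$, then $b=1$ and $S$ is open in the set of jets of rank $n-1$. It then contains a fold, and is a fold orbit by (S2).
\end{proof}

We call
\[
f_S(x,w,s)=(G(x,w),w,s),\qquad s\in\R^d,
\]
a \textbf{model} of $S$. Near the origin it is generic, $S(f_S)=\{x=0,\ w=0\}$, and its other strata have codimension less than $k$. For the cusp $A_2^\beta$ we always take $G=x_1^3+wx_1+Q_\beta(x_2,\dots,x_a)$.

\begin{prop}\label{Bubble}
Let $S\in\cS$ be a singular stratum which is not a fold, with $d=d(S)\ge1$. Let $f$ be a generic map which equals $f_S$ in local coordinates near a point $p$, and let $\mu\in\Z$. Then $f$ is homotopic to a generic map $f'$, equal to $f$ outside an arbitrarily small neighborhood of $p$, such that
\[
e(f')-e(f)-\mu\,\delta_S\in L_{d+1}.
\]
If $S=A_2^\beta$ and $n$ is odd, we can instead arrange that $\mu$ is added to each of the coordinates $A_1^\beta$ and $A_1^{\beta+1}$ (twice to the same one if they coincide), and that no other singular coordinate changes.
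\end{prop}

\begin{proof}
Write $w=(w_1,w')$. Choose a small $\eta>0$ such that $[G(\cdot,w)]_x\in\cU_{k-1}$ whenever $|x|,|w|\le\eta$ and $(x,w)\ne0$. Let $\rho(x)$ be a cutoff function supported in $|x|<\eta$ and equal to $1$ near $|x|\le\eta/2$.

For $0<\theta\ll\eta$, take a compact $(d+1)$-manifold with boundary
\[
P\subset\{(w_1,s):0<w_1<\theta,\ |s|<\theta\}.
\]
Since $d\ge1$, its Euler characteristic can be any integer. Choose a smooth function $\phi(w,s)$ with values in $[-1,1]$, equal to $1$ outside a compact subset of $\{0<w_1<\theta,\ |w'|<\theta,\ |s|<\theta\}$. We require that its restriction to $w'=0$ has $0$ as a regular value and is nonpositive exactly on $P$. For $0\le t\le1$, put
\begin{align*}
h_t(w,s)&=\bigl(w_1(1-t+t\phi(w,s)),\,w'\bigr),\\
G_t(x,w,s)&=G(x,w)+\rho(x)\bigl(G(x,h_t(w,s))-G(x,w)\bigr),
\end{align*}
and $f_t=(G_t,w,s)$. This is a deformation of $f=f_0$ supported near $p$, which is the wrinkle of \cite{EM} when $S$ is a cusp and $P$ is a ball.

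We locate the strata of $\Phi=(j^rf_t)_t$ using (i). It is enough to consider $(w,s)$ in the support of $1-\phi$. For $\eta/2\le|x|\le\eta$, the jet $[G_t(\cdot,w,s)]_x$ differs from $[G(\cdot,0)]_x$ by $O(\theta)$, since no derivative in $(w,s)$ is involved. It therefore lies in $\cU_{k-1}$ when $\theta$ is small. For $|x|\le\eta/2$ the jet equals $[G(\cdot,h_t(w,s))]_x$. It lies in $S$ if $x=0$ and $h_t=0$, and in $\cU_{k-1}$ otherwise.

The zero set of $h_t$ consists of $\{w=0\}$ and of the points
\[
w'=0,\qquad (w_1,s)\in P,\qquad t=1/(1-\phi).
\]
Zero is a regular value both of $h_1$ and of $(w,s,t)\mapsto h_t(w,s)$. Hence $\Phi$ and $j^rf_1$ are transverse to all strata of codimension at least $k$, and
\[
S(\Phi)\cap(M\times[0,1))\cong\bigl(S(f)\times[0,1)\bigr)\sqcup\Int P .
\]
For every other stratum $R$ of codimension at least $k$, we have $R(\Phi)=R(f)\times[0,1]$.

Perturb $f_1$ near $p$ to a generic map $f'$, and then perturb $\Phi$ to a transverse homotopy from $j^rf$ to $j^rf'$. By the isotopy lemma, this does not change the topology of the strata of codimension at least $k$. We have $\chi_c([0,1))=0$ and $\chi_c(\Int P)=(-1)^{d+1}\chi(P)$. So \eqref{Jump} gives
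\[
e(f')-e(f)\in(-1)^d\chi(P)\,\delta_S+L_{d+1},
\]
which proves the first assertion.

For a cusp, $G(\cdot,0)$ has no critical point other than $0$. The new singular points of $f_1$ are therefore those with $x_2=\dots=x_a=0$ and $3x_1^2+h_1=0$ lying over $P$. They form a copy of $\partial P$ consisting of cusps, and two copies of $\Int P$ consisting of folds of types $A_1^\beta$ and $A_1^{\beta+1}$. So $f_1$ is already generic. If $n$ is odd, then $\dim P=n-1$ is even, so $\chi(\partial P)=0$ and $\chi_c(\Int P)=\chi(P)$. Take $\chi(P)=\mu$.
\end{proof}

\section{Euler vectors of generic maps $f:M\to N$}\label{MainSec}

We fix a generic map $f_0:M\to N$. A vector $v\in\Z^\cS$ is \textbf{realized} if $v=e(f)$ for some generic map $f$ homotopic to $f_0$. Consider the following conditions:
\begin{enumerate}
\item[(R1)] $\sum_Sv_S=\chi(M)$;
\item[(R2)] $\sum_Sc_Sv_S=0$, if $m-n$ is odd;
\item[(R3)] $2v_S=\sum_{R\in\cS}\delta_{R,S}\,v_R$ for every $S\in\cS$ with $d(S)$ odd;
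\item[(R4)] $\sum_{S\in A}v_S\equiv\sum_{S\in A}e_S(f_0)\pmod 2$ for every Euler set $A$.
\end{enumerate}
Condition (R2) is formula \eqref{DF} for a closed source.

\begin{thm}\label{Main1}
Every realized vector satisfies \textup{(R1)--(R4)}. Conversely, a vector $v\in\Z^\cS$ satisfying \textup{(R1)--(R4)} is realized provided that
\[
v_S\ge e_S(f_0)+\sum_{T\in\cT}\delta_{T,S}\qquad\text{whenever }d(S)=0 .
\]
\end{thm}

\begin{rem}\label{SW}
For $\cU=J$, the right-hand side of (R4) is a Stiefel--Whitney number of $f_0$. Indeed, two vector bundles of ranks $m$ and $n$ over a closed $m$-manifold define a bundle with fiber $J$. By Proposition \ref{Boundary}, the parity of $\sum_{S\in A}e_S(\sigma)$ for a transverse section $\sigma$ is a bordism invariant of the manifold with these two bundles. By \cite{CF}, it is given by a universal polynomial in their Stiefel--Whitney classes. For algebraic loci such polynomials are computed in \cite{FM}.
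\end{rem}

\begin{exam}
The inequality in Theorem \ref{Main1} cannot be replaced by $v_S\ge0$. Let $M$ be a K3 surface and $N=\R^4$. The vector with $v_{A_0}=24$ and all other coordinates zero satisfies (R1)--(R4), as the Stiefel--Whitney classes of $M$ vanish. But the signed number of corank two points of a generic map is $\pm p_1[M]=\pm48$ \cite{Ronga}.
\end{exam}

To state the exact condition, we count points with signs, as in V.~A.~Vassiliev's universal complexes \cite{Vassiliev}. Let $E\to M$ be the bundle with fiber $\cU$ formed by the jets with source $x$ and target $f_0(x)$. Let $E_S$ and $E_k$ be the subbundles with fibers $S$ and $\cU_k$. For $k=m$ and $k=m+1$, put
\[
C_k=H_k(E_k,E_{k-1};o),
\]
where $o$ is the pull-back of the orientation system of $M$. Let $\partial:C_{m+1}\to C_m$ be the boundary map of the triple.

By the Thom isomorphism, $C_k$ has one cyclic summand $C_Y$ for each component $Y$ of an $E_S$ of codimension $k$. This summand is $\Z$ if the sum of $TM$ and the normal bundle of $Y$ is orientable over $Y$, and $\Z/2$ otherwise. For $\zeta\in C_k$, put
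\[
|\zeta|_S=\sum_{Y\subset E_S}|\zeta_Y|,
\]
where the nonzero element of $\Z/2$ has absolute value $1$.

A transverse section $\sigma$ of $E$ has a class $\kappa(\sigma)\in C_m$, the sum of its local intersection numbers with the components $Y$. We write $\kappa(f_0)$ for $\kappa(j^rf_0)$. In the same way, a transverse homotopy from $\sigma_0$ to $\sigma_1$ has a class $\zeta\in C_{m+1}$, and $\partial\zeta=\kappa(\sigma_1)-\kappa(\sigma_0)$.

\begin{thm}\label{Main2}
A vector $v\in\Z^\cS$ is realized if and only if it satisfies \textup{(R1)} and \textup{(R2)} and there is $\zeta\in C_{m+1}$ such that
\begin{enumerate}
\item[(a)] $v-e(f_0)-\sum_{T\in\cT}|\zeta|_T\,\delta_T\in L_0$;
\item[(b)] $v_S\ge|\kappa(f_0)+\partial\zeta|_S$ whenever $d(S)=0$.
\end{enumerate}
\end{thm}

This is a finite system of integer conditions. We first reduce the problem to sections which need not be jets of maps, and then solve it for such sections.

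\subsection{From sections to maps}
We use the following homotopy principle. In this form it is \cite[Theorem 1.1]{Ando2}, where it is deduced from \cite[Theorem 0.1]{Ando1}.

\begin{thm}[Ando]\label{AndoThm}
Let $m\ge n\ge2$ and $r\ge n+2$. Let $\Omega\subset J$ be a $\cK$-invariant open set containing all regular and fold jets. Let $V^m$ and $N^n$ be connected manifolds with $\partial V=\emptyset$, and let $C\subset V$ be closed. Suppose that a continuous section of the subbundle $\Omega(V,N)\subset J^r(V,N)$ is the jet of a smooth map near $C$. Then it is homotopic, through sections of $\Omega(V,N)$ and relative to a neighborhood of $C$, to the jet of a smooth map $V\to N$.
\end{thm}

\begin{prop}\label{Holonomic}
Let $\sigma$ be a transverse section homotopic to $j^rf_0$. Every vector $v\in e(\sigma)+L_1$ satisfying \textup{(R1)} and \textup{(R2)} is realized.
\end{prop}

In particular, \eqref{DF} is the only condition that distinguishes the Euler vectors of maps from those of sections.

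\begin{proof}
Let $F\subset M$ be the finite union of the $S(\sigma)$ with $d(S)=0$. None of these strata is regular or a fold, since $n\ge2$.

\emph{Step 1: we make $\sigma$ the jet of a map near $F$.} Let $p\in F\cap S(\sigma)$, and work in local coordinates. A germ $(\R^m,0)\to(J,S)$ transverse to $S$ defines a frame of the normal bundle of $S$. Two such germs are homotopic through transverse germs if their frames lie in the same component of the frame bundle.

By (i) of Section \ref{Local}, the jet of the model $f_S$ is homotopic in this sense to $\psi(x,w)=[G(\cdot,w)]_x$. Replacing $G(x,w)$ by $G(x,-w_1,w')$ gives another model, for which $\psi$ has the opposite normal orientation at the same point of $S$. Linear changes of coordinates in the source and target meet every component of $\cK$. By (S1), they carry these two models to any component of $S$.

Hence, on a small disc around $p$, we can deform $\sigma$ to the jet of a generic map. During this deformation the value at $p$ stays in $S$, transversally, and all other values stay in $\cU_{m-1}$. Extend the deformation to $M\setminus F$ with values in $\cU_{m-1}$, by the homotopy extension property.

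\emph{Step 2: we obtain a map.} For each singular stratum $S$ which is not a fold and has $d(S)\ge1$, choose two small discs away from $F$, all these discs being disjoint. The jets of $f_S$ lie in the connected set $\cU_{m-1}$. So we can deform the section within $\cU_{m-1}$ until it equals $j^rf_S$ near both discs.

Apply Theorem \ref{AndoThm} with $V=M\setminus F$ and $\Omega=\cU_{m-1}$, taking for $C$ the trace on $V$ of all the closed discs of Steps 1 and 2. After a small perturbation away from $C$, we get a generic map $f:M\to N$ containing the models. The homotopy from $\sigma$ to $j^rf$ meets the strata of codimension at least $m$ only along $F\times[0,1]$, and does so transversally. We make it transverse elsewhere. Then \eqref{Jump} gives $e(f)-e(\sigma)\in L_1$, so $v-e(f)\in L_1$.

\emph{Step 3: strata other than $A_0$ and the folds.} These have $d(S)\le n-2$. Suppose that $v-e(f)\in L_d$ with $1\le d\le n-2$. Apply Proposition \ref{Bubble} in the first disc of each $S$ with $d(S)=d$. This replaces $f$ by a map with $v-e(f)\in L_{d+1}$. By induction we reach
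\[
u:=v-e(f)\in L_{n-1}.
\]
So $u$ is a combination of the link vectors of $A_0$ and of the folds. By \eqref{Triang}, its only nonzero singular coordinates are fold coordinates $u_\beta$, with $0\le\beta\le(\ell+1)/2$. They are multiples of $1+(-1)^{n-1}$.

\emph{Step 4: the folds.} Both $v$ and the Euler vector of any generic map satisfy (R1). So it is enough to make the $u_\beta$ vanish. If $n$ is even, they already do.

Let $n$ be odd, so that the $u_\beta$ are even and the cusps have $d=n-2\ge1$. Let $\varepsilon_\beta$ be the basis vector of $A_1^\beta$. By the second part of Proposition \ref{Bubble}, applied in the second discs, we can change $(u_\beta)$ by any integer combination of the vectors $\varepsilon_\beta+\varepsilon_{\beta+1}$, $0\le\beta\le\ell/2$.

If $\ell$ is even, the last of these vectors is $2\varepsilon_{\ell/2}$. They therefore generate all the $2\varepsilon_\beta$, and we are done.

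If $\ell$ is odd, they generate the kernel of $\sum(-1)^\beta u_\beta$. We have $c_{A_0}=1$. The link of the fiber at a point of $A_1^\beta$ is $\Sp^{\beta-1}\times\Sp^{\ell-\beta}$, so $1-c_{A_1^\beta}=(-1)^\beta$. Conditions (R1) and (R2), which hold for $v$ and for $e(f)$, now give
\[
\sum_\beta(-1)^\beta u_\beta=\sum_S(1-c_S)u_S=0 .\qedhere
\]
\end{proof}

\subsection{Proofs of the two theorems}

\begin{proof}[Proof of Theorem \ref{Main2}]
Let $v=e(f)$ be realized. Then (R1) holds by additivity and (R2) by Corollary \ref{DFgen}. A bundle over $M\times[0,1]$ is a product. So a homotopy from $j^rf_0$ to $j^rf$ can be viewed as a homotopy $\Phi$ of sections of $E$, ending at a section $\sigma_1$ with $e(\sigma_1)=v$. Take $\Phi$ transverse, and let $\zeta$ be its class.

For $T\in\cT$ we have $\#T(\Phi)\equiv|\zeta|_T\pmod2$, and $2\delta_T\in L_0$ by \eqref{Lattices}. Hence \eqref{Jump} gives (a). Each point of $S(\sigma_1)$ with $d(S)=0$ contributes one generator to $\kappa(\sigma_1)=\kappa(f_0)+\partial\zeta$. This gives (b).

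Conversely, let $v$ and $\zeta$ be as in the statement. By part (1) of Lemma \ref{Moves} below, there is a transverse homotopy of class $\zeta$ from $j^rf_0$ to a transverse section $\sigma$. The previous paragraph and (a) show that
\[
\kappa(\sigma)=\kappa(f_0)+\partial\zeta,\qquad v-e(\sigma)\in L_0 .
\]
Homotopies in $E_m$ preserve both properties.

By \eqref{Triang}, if $d(S)=0$, the $S$-coordinate of an element $\sum_R\mu_R\delta_R$ of $L_0$ is $2\mu_S$. So $v_S\equiv e_S(\sigma)\pmod 2$. Since $v_S\ge|\kappa(\sigma)|_S$, parts (2) and (3) of Lemma \ref{Moves} allow us to reach $e_S(\sigma)=v_S$ for all these $S$. The same formula then shows that $v-e(\sigma)\in L_1$, and Proposition \ref{Holonomic} applies.
\end{proof}

\begin{lem}\label{Moves}
Let $\sigma$ be a transverse section of $E$, and let $d(S)=0$.
\begin{enumerate}
\item Every element of $C_{m+1}$ is the class of a transverse homotopy starting at $\sigma$.
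\item By a homotopy in $E_m$, we can increase $e_S(\sigma)$ by $2$ and keep the other point coordinates.
\item If $e_S(\sigma)>|\kappa(\sigma)|_S$, we can likewise decrease $e_S(\sigma)$ by $2$.
\end{enumerate}
\end{lem}

\begin{proof}
Trivialize $E$ near a small ball $B$ on which $\sigma$ is regular. By \eqref{SC}, a homotopy which is supported near $B$ and takes place in $E_{m-1}$ there makes $\sigma|_B$ constant, equal to any chosen point of $\cU_{m-1}$.

(1) It suffices to realize each generator of each $C_Y$. The fiber meets $Y$, since $M$ is connected. Take a small $(m+1)$-disc $D$ in the fiber, transverse to $Y$ at its center, and make $\sigma|_B$ equal to a point of $\partial D\cap\cU_{m-1}$. Now use the homotopy
\[
B\times[0,1]\to(B\times[0,1])/(B\times0\cup\partial B\times[0,1])\cong D,
\]
with either orientation, and perturb it to be transverse.

(2) Take a small $m$-disc $D$ transverse to $S$ at its center, and make $\sigma|_B$ equal to a point of $\partial D$. Replace this constant by the map $B/\partial B\cong\Sp^m\to D$ which projects the sphere onto the disc, and perturb. This map is null-homotopic in $D$ and meets the center twice.

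(3) We use the Whitney trick. Some component $Y$ of $E_S$ contains more than $|\kappa(\sigma)_Y|$ points of $\sigma$. So two of them can be joined by a path in $Y$ along which their intersection numbers are opposite. Since $Y\to M$ is a submersion and $m\ge3$, we may assume that this path projects to an embedded arc avoiding the other zero-dimensional strata points of $\sigma$.

Trivialize $E$ over a thin ball $B'$ around the arc. Then $\sigma|_{B'}$ defines an element of $\pi_m(\cU_m,\cU_{m-1})$. Its image in $H_m(\cU_m,\cU_{m-1})$ is zero, by the Thom isomorphism and the choice of the path. The pair is $(m-1)$-connected by general position, and $\cU_{m-1}$ is simply connected by \eqref{SC}. By the relative Hurewicz theorem the element is zero. So $\sigma|_{B'}$ is homotopic in $\cU_m$, relative to $\partial B'$, to a map into $\cU_{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
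By Lemma \ref{Algebra}, conditions (R3) and (R4) together say that $v-e(f_0)\in L$. They are necessary by Corollary \ref{Homotopy}, and we have seen that (R1) and (R2) are necessary.

Conversely, since $2L\subset L_0$, there is a subset $\cT'\subset\cT$ with
\[
v-e(f_0)-\sum_{T\in\cT'}\delta_T\in L_0 .
\]
For each $T\in\cT'$ choose a generator $\zeta_T$ of one summand $C_Y$ with $Y\subset E_T$, and let $\zeta=\sum\zeta_T$. Then (a) holds. The class $\partial\zeta_T$ is represented by a small sphere linking $Y$ in a fiber, and this sphere meets $S$ in $\delta_{T,S}$ points when $d(S)=0$. Hence
\[
|\kappa(f_0)+\partial\zeta|_S\le e_S(f_0)+\sum_{T\in\cT}\delta_{T,S}\le v_S,
\]
which is (b).
\end{proof}

\begin{cor}\label{Unique}
Let $\omega$ be the number of strata $S\in\cS$ with $d(S)$ even. The realized vectors span an affine space of dimension
\[
\begin{cases}
\omega&\text{if $m$ is odd},\\
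\omega-1&\text{if $m$ and $n$ are even},\\
\omega-2&\text{if $m$ is even and $n$ is odd}.
\end{cases}
\]
Suppose that a rational linear form in the singular coordinates is constant on the realized vectors. In the first two cases it vanishes identically modulo \textup{(R3)}. In the third case it is, modulo \textup{(R3)}, a multiple of the form $\sum_S(1-c_S)v_S$, whose value is $\chi(M)$.
\end{cor}

\begin{proof}
The lattice $L$ has rank $\omega$. Our construction used (R2) only in the third case, and (R1) holds on all of $e(f_0)+L$ when $m$ is odd. In the last two cases, the form $\sum v_S$ is nonzero on $\delta_{A_0}$. In the third case, $\sum(1-c_S)v_S$ vanishes on $\delta_{A_0}$ but not on $\delta_{A_1^0}$. So the conditions that we used cut out a sublattice $L'\subset L$ of the stated rank.

All point coordinates of $\sum_{d(S)=0}\delta_S$ equal $2$, while those of $\delta_{A_0}$ and $\delta_{A_1^0}$ vanish. Hence $L'$ contains a vector whose point coordinates are all positive. By Theorem \ref{Main1}, the realized vectors then span the same affine space as $e(f_0)+L'$.

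A form which is constant on them vanishes on $L'$. For $m$ odd, it thus vanishes on $Z$. For $m$ even, it is on $Z$ a combination of $\sum v_S$ and, in the third case, of $\sum(1-c_S)v_S$. If it does not involve $v_{A_0}$, evaluation on $\delta_{A_0}$ shows that the first coefficient is zero.
\end{proof}

Thus, when $m$ and $n$ are even, the congruence of \cite[Theorem 5.6]{DF} has no integral refinement computing $\chi(M)$ linearly from the singular strata. With orientations and $m=n$ there is one more relation, which we now discuss.

\subsection{Case $m=n$ with orientations}
Let $M$ and $N$ be oriented and of the same dimension. Let $\cK^+\subset\cK$ be the subgroup on which $\det\Lambda(0)\det dh(0)>0$. We split each stratum into the $\cK^+$-saturations of its components, of which there are one or two, and use these pieces as strata. We require that the analytic germs over a piece $S$ of codimension at most $m$ have an isolated zero and a constant local degree $\deg_S$. This is achieved as in Lemma \ref{Exist}, since $\cK$ permutes the level sets of the local degree.

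\begin{thm}\label{Oriented}
In this setting Theorems \ref{Main1} and \ref{Main2} hold with \textup{(R2)} replaced by the Quine--Nakai relation
\[
\sum_S\deg_S\cdot\,v_S=(\deg f_0)\,\chi_c(N),
\]
where the right-hand side is $0$ if $N$ is not compact.
\end{thm}

\begin{proof}
The local degrees add up to $\deg f_0$ on each fiber. So the relation is necessary by the argument of Corollary \ref{DFgen}, as in \cite[Theorem 5.11]{DF}. The constructions are unchanged, except that in Step 1 of Proposition \ref{Holonomic} we use linear changes lying in $\cK^+$. The set $\cU_{m-1}$ is still $\cK$-invariant, so Theorem \ref{AndoThm} applies. There is a single fold stratum, and Step 4 makes its coordinate correct as before. Then $v-e(f)$ is supported on the two regular strata, which have degrees $1$ and $-1$. It vanishes by (R1) and the degree relation.
\end{proof}

\subsection{Case of a non-compact source}\label{NonCompact}
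Let $M$ be non-compact, and let $f_0$ be a generic map whose strata have finite-dimensional cohomology with compact support. We allow only homotopies with compact support. If $f_0$ is locally trivial at infinity, these preserve that property.

\begin{thm}\label{Open}
In this setting Theorems \ref{Main1} and \ref{Main2} hold with \textup{(R1)--(R3)} replaced by the corresponding homogeneous equations for $v-e(f_0)$.
\end{thm}

\begin{proof}
Given a homotopy, choose a compact connected $m$-dimensional submanifold $K$ containing its support in the interior. Extend $f_0$ from a neighborhood of the support to a map on the double of $K$ whose jet is transverse to all strata of $J$. Extend the homotopy by the constant one. By additivity, the difference of the Euler vectors of the two ends is the same on the double as on $M$. Strata outside $\cU$ do not contribute to \eqref{Jump}, since the homotopy is constant near them. So \eqref{Jump} and the homogeneous forms of (R1)--(R3) follow from the closed case.

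All the constructions above can be made with compact support. In Theorem \ref{AndoThm}, we add to $C$ the complement of the interior of a large such $K$.
\end{proof}

\section{Application to Morin maps}\label{Morin}

Let $M$ be closed. Let $\cU$ be the union of $A_0$ and of the orbits $A_k^\beta$ with $k\le n+1$, and take these orbits as strata. The generic maps are then the Morin maps, and homotopies are taken through sections with Morin jets. We call $k$ the \emph{order} of $A_k^\beta$. If $S$ has order $k\ge1$ and $R=A_j^\beta$ with $j>k$, let $\lambda(S,R)\in\{0,1,2\}$ be the number of times $S$ occurs in the list $A_k^\beta,\ A_k^{\ell-\beta}$.

\begin{thm}\label{MorinThm}
Let $f_0:M\to N$ be a Morin map. The Euler vector $v$ of any Morin map homotopic to $f_0$ satisfies the following conditions.
\begin{enumerate}
\item $\sum_Sv_S=\chi(M)$.
\item If $m-n$ is odd, then $\sum(-1)^\beta v_S=\chi(M)$, the sum being over the strata $S=A_k^\beta$ of odd order.
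\item If $S$ has order $k\ge1$ and $n-k$ is odd, then $2v_S+\sum_R\lambda(S,R)\,v_R=0$, the sum being over the strata $R\in\cS$ of order greater than $k$.
\item The sum of the coordinates of $v-e(f_0)$ over all folds is even. So is their sum over the set $\{A_k^\beta,A_k^{\ell-\beta}\}$, for each $2\le k\le n$ and each $\beta$.
\end{enumerate}
Conversely, a vector satisfying these conditions is realized by a Morin map if $v_S\ge e_S(f_0)+4$ for all $S$ of order $n$.
\end{thm}

\begin{proof}
We compute the link vector of $R=A_j^\beta$ from the family
\[
G=x^{j+1}+w_{j-1}x^{j-1}+\dots+w_1x+Q_\beta(z),
\]
with trivial parameters added to reach $m+1$ variables. For $1\le k\le j$, the locus of order at least $k$ is the manifold
\[
z=0,\qquad \partial_xG=\dots=\partial_x^kG=0,
\]
of dimension $n+1-k$. For $k<j$, the hypersurface $\partial_x^{k+1}G=0$ cuts it into two halves. Their types are those of $\pm x^{k+1}+Q_\beta$, namely $A_k^\beta$ and $A_k^{\ell-\beta}$. Hence
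\[
\delta_{R,S}=(-1)^{n-k}\lambda(S,R)\qquad\text{for $S$ of order $1\le k<j$}.
\]
The coordinates of $\delta_R$ of orders $0$ and $j$ are even.

So (3) is (R3) for the singular strata. If $m$ is odd, (R3) also contains an equation for $A_0$, which follows from (1) and (3). Indeed, by Lemma \ref{Algebra}, $2v-\delta(v)$ is then supported on $A_0$, and its coordinates add up to $2\chi(M)=0$.

By induction on $j$, a set is an Euler set if and only if it contains both or neither of $A_k^\beta$ and $A_k^{\ell-\beta}$, for all $k\le n$ and all $\beta$. Since $A_1^{\ell-\beta}=A_1^{\beta+1}$, it contains all folds or none. So (R4) is equivalent to (4), given (1).

Let $\ell$ be odd. For $k$ odd, the zero set of $x^{k+1}+Q_\beta$ is homeomorphic to that of $x^2+Q_\beta$, so $1-c_{A_k^\beta}=(-1)^\beta$. For $k$ even it is a topological manifold, so $1-c_{A_k^\beta}=0$. Thus (R2) is equivalent to (2), given (1).

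Finally, a stratum of order $n$ is adjacent to at most two strata $T$ of order $n+1$, and $\delta_{T,S}\le2$ for each of them. Apply Theorem \ref{Main1}.
\end{proof}

Condition (2) is equivalent to \cite[Theorem 6.2]{DF}. We finish with a case in which Theorem \ref{Main2} gives a very short answer.

\begin{exam}
Let $(m,n)=(4,3)$ and $\cU=J$, so that homotopy has its ordinary meaning. All stable maps are Morin maps. Suppose that $f_0$ has no swallowtails; such a map exists in every homotopy class when $M$ and $N$ are orientable \cite{Sadykov}. Let $a_\beta$ and $s_\beta$ be the coordinates of $A_1^\beta$ and $A_3^\beta$, for $\beta=0,1$. The other coordinates are determined by (R1) and (R3). Then $(a_0,a_1,s_0,s_1)$ is realized by a stable map if and only if
\[
s_0,s_1\ge0,\qquad s_0\equiv s_1\pmod 2,\qquad a_0-a_1+s_0-s_1=\chi(M).
\]

The equality is (R2). The congruence is an instance of (R4): the swallowtails form an Euler set, because a real algebraic curve has an even number of half-branches at each point.

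Conversely, take $\zeta=0$ if $s_0$ is even, and take for $\zeta$ a generator over $A_4$ if $s_0$ is odd. Condition (b) holds, since $\kappa(f_0)=0$ and the link of $A_4$ contains one swallowtail of each type. The vector in (a) lies in $Z$ and has even swallowtail coordinates. Subtracting multiples of the $\delta_{A_3^\beta}$, we may assume that these vanish, and then so does its cusp coordinate. The sum of its fold coordinates and the sum of all its coordinates are even, by (R1), (R2) and the link vectors computed above. It is therefore an integer combination of $\delta_{A_2^0}$, the $\delta_{A_1^\beta}$ and $\delta_{A_0}$, which proves (a).
\end{exam}

\begin{thebibliography}{99}
\bibitem{Ando1} Y.~Ando, The homotopy principle for maps with singularities of given $\cK$-invariant class, J. Math. Soc. Japan 59 (2007), 557--582.
\bibitem{Ando2} Y.~Ando, Smooth maps with singularities of bounded $\cK$-codimensions, arXiv:0704.0115.
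\bibitem{CY} B.~Chen and M.~Yan, Eulerian stratification of polyhedra, Adv. in Appl. Math. 21 (1998), 22--57.
\bibitem{CF} P.~E.~Conner and E.~E.~Floyd, Differentiable periodic maps, Springer, 1964.
\bibitem{DF} N.~Dutertre and T.~Fukui, On the topology of stable maps, J. Math. Soc. Japan 66 (2014), 161--203. Theorem numbers refer to arXiv:1009.2257.
\bibitem{EM} Y.~Eliashberg and N.~Mishachev, Wrinkling of smooth mappings and its applications I, Invent. Math. 130 (1997), 345--369.
\bibitem{FM} L.~M.~Feh\'er and \'A.~K.~Matszangosz, Obstructions for Morin and fold maps: Stiefel--Whitney classes and Euler characteristics of singularity loci, arXiv:2502.07379.
\bibitem{Fukuda} T.~Fukuda, Topology of folds, cusps and Morin singularities, in: A f\^ete of topology, Academic Press, 1988, 331--353.
\bibitem{GWPL} C.~G.~Gibson, K.~Wirthm\"uller, A.~A.~du Plessis and E.~Looijenga, Topological stability of smooth mappings, Lecture Notes in Math. 552, Springer, 1976.
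\bibitem{Goresky} M.~Goresky, Triangulation of stratified objects, Proc. Amer. Math. Soc. 72 (1978), 193--200.
\bibitem{Iwakura} K.~Iwakura, Gluing $\partial$-Morin maps on manifolds with boundary and its applications, arXiv:2609.14403.
\bibitem{Levine} H.~Levine, Mappings of manifolds into the plane, Amer. J. Math. 88 (1966), 357--365.
\bibitem{Mather} J.~Mather, Stability of $C^\infty$ mappings V, Adv. Math. 4 (1970), 301--336; VI, Lecture Notes in Math. 192, Springer, 1971, 207--253.
\bibitem{MP} C.~McCrory and A.~Parusi\'nski, Algebraically constructible functions, Ann. Sci. \'Ecole Norm. Sup. 30 (1997), 527--552.
\bibitem{Nakai} I.~Nakai, Elementary topology of stratified mappings, Adv. Stud. Pure Math. 29 (2000), 221--243.
\bibitem{Quine} J.~R.~Quine, A global theorem for singularities of maps between oriented $2$-manifolds, Trans. Amer. Math. Soc. 236 (1978), 307--314.
\bibitem{Ronga} F.~Ronga, Le calcul de la classe de cohomologie enti\`ere duale \`a $\overline\Sigma^k$, Lecture Notes in Math. 192, Springer, 1971, 313--315.
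\bibitem{Ruiz} C.~M.~Ruiz, A new proof of a theorem of Dutertre and Fukui on Morin singularities, arXiv:1602.05982.
\bibitem{Sadykov} R.~Sadykov, The Chess conjecture, Algebr. Geom. Topol. 3 (2003), 777--789.
\bibitem{Saeki} O.~Saeki, Studying the topology of Morin singularities from a global viewpoint, Math. Proc. Cambridge Philos. Soc. 117 (1995), 223--235.
\bibitem{Sedykh1} V.~D.~Sedykh, A complete system of linear relations between the Euler characteristics of manifolds of corank $1$ singularities of a generic front, Funct. Anal. Appl. 38 (2004), 298--301.
\bibitem{Sedykh2} V.~D.~Sedykh, On the coexistence of corank $1$ multisingularities of a stable smooth mapping of equidimensional manifolds, Proc. Steklov Inst. Math. 258 (2007), 194--217.
\bibitem{Sullivan} D.~Sullivan, Combinatorial invariants of analytic spaces, Lecture Notes in Math. 192, Springer, 1971, 165--168.
\bibitem{Thom} R.~Thom, Les singularit\'es des applications diff\'erentiables, Ann. Inst. Fourier 6 (1955--56), 43--87.
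\bibitem{Vassiliev} V.~A.~Vassiliev, Lagrange and Legendre characteristic classes, Gordon and Breach, 1988.
\bibitem{Viro} O.~Viro, Some integral calculus based on Euler characteristic, Lecture Notes in Math. 1346, Springer, 1988, 127--138.
\bibitem{Wall} C.~T.~C.~Wall, Finite determinacy of smooth map-germs, Bull. London Math. Soc. 13 (1981), 481--539.
\end{thebibliography}
\end{document}
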